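\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1: }}
\newcommand{\proofend}{$\blacksquare$\vspace{0.3cm}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{On Free Baxter Algebras: Identities and the Finite Basis Theorem}
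\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rota~\cite{Ro1} and Cartier~\cite{Ca} solved the word problem for free Baxter algebras by constructing them. Guo and Keigher~\cite{GK1,GK2} then gave the shuffle and standard constructions for algebras with unit over a general base ring. These results determine the identities shared by all Baxter operators. A particular operator may satisfy more. The pole part of Laurent series satisfies $P(1)=0$, for instance, and the summation operator on sequences of length $n$ satisfies $P^n(x)=0$. Rota~\cite{Ro2} asked which identities a linear operator on an algebra can satisfy. Work on his question, such as~\cite{GSZ,GGSZ}, has concentrated on identities of a prescribed shape in two variables. Here we keep Baxter's identity and consider all further identities, in any number of variables.

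Our first aim is to solve the finite basis problem, or Specht problem, for commutative Baxter algebras with unit in characteristic zero (Theorem~\ref{thm:main}).
\begin{quote}
{\em Over a noetherian $\QQ$-algebra, and in every weight, the identities of any Baxter algebra follow from finitely many of them.}
\end{quote}
As a consequence, over a computable field of characteristic zero the set of identities of {\em every} Baxter algebra is decidable (Corollary~\ref{co:dec}). The case of a free Baxter algebra is the result of Rota and Cartier.

The corresponding theorem for associative algebras is due to Kemer~\cite{Ke}, and that for commutative differential algebras to Dotsenko, Ismailov and Umirbaev~\cite{DIU}; see~\cite{Dr} for a survey. For Baxter algebras the closest work is that of Guo~\cite{Gu}. He proved the ascending chain condition for Baxter ideals of the free Baxter algebra on the empty set over a noetherian ring, and showed that free Baxter algebras on nonempty sets are not noetherian rings. One difficulty of the Baxter case is that an identity need not make the free algebra small. An associative polynomial identity bounds the multilinear components exponentially~\cite{Reg}, whereas in weight zero the $n!$ tensors $1\ot x_{\sigma(1)}\ot\cdots\ot x_{\sigma(n)}$ remain independent modulo $P(1)=0$.

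Our second aim is to find the limits of the theorem. It fails in every weight if the unit is dropped, as in Rota's original setting, and it fails in every weight if commutativity is dropped. In weight zero it holds over a ring $C$ exactly when $C$ is a noetherian $\QQ$-algebra. We do not settle the case of nonzero weight in positive characteristic.

Section~\ref{sec:back} recalls shuffle Baxter algebras and shows that any nontrivial identity forces a polynomial relation on $P(1)$. This leads to a tower of shuffle algebras on which substitutions act, introduced in section~\ref{sec:sub}. Section~\ref{sec:conf} is the main part of the paper. There we climb one step of the tower, by regarding tensor powers of a shuffle algebra as functions of several points and showing that a proper quotient is controlled by simpler configurations. The finite basis theorem and the counterexamples are in section~\ref{sec:main}.

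\section{Identities of Baxter algebras}
\label{sec:back}

Rings and algebras are commutative with unit unless we say otherwise, and $X$ is a countably infinite set of variables. An element is {\bf multilinear} if it is multihomogeneous of degree at most one in each variable of $X$.

\subsection{Shuffle Baxter algebras and T-ideals}

Let $C$ be a ring and $\lambda\in C$. A {\bf Baxter $C$-algebra of weight $\lambda$} is a $C$-algebra with a $C$-linear operator $P$ such that
\begin{equation}
P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy).
\label{eq:bax}
\end{equation}
By~\cite{GK1}, the free Baxter algebra on a $C$-algebra $A$ is $\sha_C(A)=\bigoplus_{n\geq 0}A^{\ot_C(n+1)}$, where
\[ a_0\ot a_1\ot\cdots\ot a_n=a_0P(a_1P(\cdots P(a_n)\cdots)). \]
We call $n$ the {\bf length} of this tensor. In weight zero, two tensors are multiplied by multiplying their first factors and shuffling the others. In weight $\lambda$ the product differs from this by shorter tensors. We write $F=F_C=\sha_C(C[X])$.

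\begin{defn}
An {\bf identity} of a Baxter algebra is an element of $F$ killed by every Baxter homomorphism from $F$ to that algebra. A {\bf T-ideal} is an ideal of $F$ preserved by $P$ and by all Baxter endomorphisms of $F$.
\end{defn}
The T-ideals are exactly the sets of identities of Baxter algebras. They are all finitely generated as T-ideals if and only if they satisfy the ascending chain condition.

From here to the end of section~\ref{ss:basis}, $C$ is a $\QQ$-algebra and unadorned tensor products of spaces are over $\QQ$. For $x\in X$ and $w\in F$, let $\partial_{x,w}$ be the coefficient of $\epsilon$ in the substitution $x\mapsto x+\epsilon w$. It is the unique $C$-linear derivation that commutes with $P$, sends $x$ to $w$ and kills the other variables. An ideal preserved by $P$ and all $\partial_{x,w}$ will be called {\bf stable}. Letting $\epsilon$ range over $\QQ$ shows that T-ideals are stable. By polarization, a stable ideal is generated by its multilinear elements.

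\begin{lemma}
\label{lem:wt}
If the stable ideals in weight zero that are graded by length satisfy the ascending chain condition, then so do the stable ideals in any weight.
\end{lemma}
\proof
For a stable ideal $I$, let ${\rm in}(I)$ be spanned by the components of greatest length of its elements. The leading parts of the product, of $P$ and of $\partial_{x,w}$ are the same operations in weight zero. So ${\rm in}(I)$ is a graded stable ideal in weight zero. If $I\subseteq I'$ and ${\rm in}(I)={\rm in}(I')$, then $I=I'$ by induction on length.
\proofend

\subsection{The element $P(1)$}

Put $u=P(1)$. Since $u^n$ is $n!\,1^{\ot(n+1)}$ plus shorter tensors, the Baxter subalgebra $\sha_C(C)$ of $F$ is the polynomial ring $C[u]$. The next proof is a version of Chen's argument for the independence of iterated integrals~\cite{Ch}.

\begin{lemma}
\label{lem:u}
A nonzero stable ideal $I$ contains a nonzero element of $C[u]$. If $\lambda=0$ and $I$ is graded, then $I$ contains some $cu^n$ with $0\neq c\in C$.
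\end{lemma}
\proof
Take $0\neq f\in I$, multilinear in a set $W$ of variables. Substituting $u^{n_x}$ for each $x\in W$ gives an element of $I\cap C[u]$, and we need it to be nonzero for some exponents $n_x$. Passing to leading components, we may assume that $\lambda=0$ and that $f$ is homogeneous of length $n$. Applying a $\QQ$-linear form to the coefficients, we may assume that $C=\QQ$. Now $P$ is integration from $0$ on $\QQ[u]$. The value of the substitution at $u=1$ is therefore the moment of order $(n_x)$ of a signed measure on $\RR^W$, described as follows. A basis tensor
\[ a_0\ot 1^{\ot k_0}\ot a_1\ot 1^{\ot k_1}\ot\cdots\ot a_r\ot 1^{\ot k_r}, \]
with monomials $a_\nu$ and $a_1,\ldots,a_r\neq 1$, contributes the density $\prod_{\nu=0}^r(\xi_\nu-\xi_{\nu+1})^{k_\nu}/k_\nu!$ on the simplex $1=\xi_0>\xi_1>\cdots>\xi_{r+1}=0$. The simplex is embedded in $\RR^W$ by giving each variable of $a_\nu$ the coordinate $\xi_\nu$.

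Different sequences $(a_0,\ldots,a_r)$ give disjoint simplices. On one simplex the densities are linearly independent, being distinct monomials of the same degree $n-r$ in the barycentric coordinates. So the measure is nonzero, and by the Weierstrass approximation theorem it has a nonzero moment.
\proofend

Let $B=\QQ[X,u]$ be the polynomial ring, mapped to $F$ by $u\mapsto P(1)$. Let $F_r$ be the $C$-span of the elements $b_0P(b_1\cdots P(b_{r'})\cdots)$ with $r'\leq r$ and $b_\nu\in B$, and put $F_{-1}=0$. For $g\in\QQ[u]$ we have $P(g)\in C[u]$ and $P(gP(w))=P(g)P(w)-P((P(g)+\lambda g)w)$. Hence
\begin{equation}
b_0P(b_1\cdots P(b_r)\cdots)\in F_{r-1}\quad\mbox{if $b_\nu\in\QQ[u]$ for some $\nu\geq 1$.}
\label{eq:parts}
\end{equation}

\subsection{Shuffle algebras and symmetric algebras}

For a $\QQ$-space $L$, let $T(L)=\bigoplus_{n\geq0}L^{\ot n}$ with the shuffle product, written as juxtaposition. Let $\fm$ be the span of the nonempty words. We write $[v|\alpha]$ for $\alpha$ with $v\in L$ put in front, so that
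\begin{equation}
[v|\alpha]\,[v'|\alpha']=[v\,|\,\alpha[v'|\alpha']]+[v'\,|\,[v|\alpha]\alpha'].
\label{eq:sh}
\end{equation}
We also write $P(v\ot\alpha)=[v|\alpha]$. The following lemma is close to the Nagata--Higman theorem for Zinbiel algebras of Dzhumadil'daev and Tulenbaev~\cite{DT}.

\begin{lemma}
\label{lem:hall}
$T(L)$ is a polynomial algebra on elements of $\fm$. Modulo $\fm^2$, every word of length at least $2^d$ is a sum of elements $[v|\eta]$ with $v\in L$ and $\eta\in\fm^d$.
\end{lemma}
\proof
Take a Hall set on a basis of $L$, in the convention of~\cite[Chapter 4]{Re}, in which longer trees are smaller. By Sch\"utzenberger's description of the dual of the Poincar\'e--Birkhoff--Witt basis~\cite[Theorem 5.3]{Re}, $T(L)$ is a polynomial algebra on elements $S_h$ indexed by the Hall trees, with $S_h$ homogeneous of the same degree as $h$. Moreover, if $h=(\cdots((v,h_1),h_2),\ldots,h_r)$ with $v$ a letter, then $S_h$ is a scalar multiple of $[v|S_{h_1}\cdots S_{h_r}]$. In a Hall tree $(h',h'')$ we have $h'<h''$, so $h''$ is no longer than $h'$. Thus each $h_\nu$ at most doubles the degree, and $h$ has degree at most $2^r$.
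\proofend

We also use the following consequence of Cauchy's formula. Let $V$ be a $\QQ$-space with a basis, and let $V_0$ be the span of $k$ basis vectors. Only partitions with at most $k$ rows occur in ${\rm Sym}(V\ot\QQ^k)$. So a subspace preserved by the polarization operators of $V$ is generated under them by its intersection with ${\rm Sym}(V_0\ot\QQ^k)$. We refer to this as {\bf Weyl's principle}.

\begin{lemma}
\label{lem:ar}
Let $\ell_1,\ldots,\ell_r\in\QQ^k$, with repetitions allowed. In ${\rm Sym}(V\ot\QQ^k)$, let $I_\nu$ be the ideal generated by $V\ot\ell_\nu$, and let $J$ be the ideal generated by the products $\prod_\nu(v\ot\ell_\nu)$, $v\in V$. Then $\bigcap_\nu I_\nu^d\subseteq J$ for some $d$.
\end{lemma}
\proof
By Weyl's principle we may assume $\dim V\leq k$. A product of linear forms on $V$ vanishes identically only if one factor does. So $J$ and $I_1\cdots I_r$ have the same zeros over $\overline{\QQ}$, and $J\supseteq I_1^n\cdots I_r^n$ for some $n$. By the Artin--Rees lemma, any two ideals $I,I'$ satisfy $I^d\cap I'\subseteq I^nI'$ for large $d$. Apply this $r-1$ times.
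\proofend

\section{Substitution modules}
\label{sec:sub}

In this section and the next, $C$ is a noetherian $\QQ$-algebra. For the sake of the induction we have to allow several sorts of variables.

\subsection{Basic modules}

Let $X=X_1\sqcup\cdots\sqcup X_s$ with each $X_m$ infinite. The elements of $X_m$ have {\bf sort} $m$. For $1\leq m,i\leq s+1$ and $j\geq0$, put
\[ A_m=\QQ[X_m\cup\cdots\cup X_s],\quad B_m=A_m+uB,\quad K_{j,i}=u^jB_i+\QQ[u], \]
and $O_{j,i}=T(B/K_{j,i})$. Thus $A_{s+1}=\QQ$, $O_{0,1}=\QQ$ and $O_{j,s+1}=O_{j+1,1}$.

A triple $(x,b,\varphi)$ is {\bf admissible} if $x\in X_m$ and $b\in B_m$ for some $m$, and $\varphi\in T(B)$. Let $\delta=\delta(x,b,\varphi)$ be the derivation of the weight zero Baxter algebra $\sha_\QQ(B)=B\ot T(B)$ that commutes with $P$, sends $x$ to $b\ot\varphi$, and kills $u$ and the other variables. Writing $v_x=\partial v/\partial x$, we have
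\begin{equation}
\delta(v\ot\alpha)=bv_x\ot\varphi\alpha+v\ot\delta\alpha,\qquad
\delta[v|\alpha]=[bv_x|\varphi\alpha]+[v|\delta\alpha].
\label{eq:delta}
\end{equation}
The map $v\mapsto bv_x$ preserves $uB$ and all the spaces $B_{m'}$ and $K_{j,i}$. So these formulas define operators on $O=O_{j,i}$, and on $V\ot O$ for $V=A_m=B_m/uB$ or $V=A_m/A_{m+1}$. These operators depend only on the image of $\varphi$ in $O$. On tensor products $\delta$ acts by the Leibniz rule, and it kills $C$.

By a {\bf module} we mean a space with an action of all the admissible $\delta$ and of a specified ring of {\bf multipliers}. Submodules are preserved by both actions. A module is {\bf noetherian} if its submodules satisfy the ascending chain condition. As usual, this property passes to subquotients and extensions.

All our modules are subquotients of sums of tensor products of $C$, $B$ and $T(B)$. For $x,x'$ of the same sort, $\delta(x,x',1)$ is the usual polarization operator. Hence every submodule is multigraded, is generated by its multilinear elements, and is preserved by every {\bf renaming}, that is, by every map $X\to X$ preserving sorts.

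\begin{defn}
A {\bf basic module of level $(j,i)$} is a tensor product of $C$ with finitely many factors of the following kinds.
\begin{enumerate}
\item {\bf Active factors} $A_m\ot O_{j,i}$, where $1\leq m\leq s+1$.
\item {\bf Passive factors} $(A_m/A_{m+1})\ot O_{j,i}$, where $i\leq m\leq s$.
\end{enumerate}
Its ring of multipliers is the tensor product of $C$ and the active factors.
\end{defn}

\begin{theorem}
\label{thm:basic}
Every basic module is noetherian.
\end{theorem}

The theorem follows from two propositions. The first is proved in section~\ref{ss:split} and the second in section~\ref{sec:conf}.

\begin{prop}
\label{prop:split}
Fix $(j,i)$. Suppose that, for every $s\geq i$, the basic modules of level $(j,i)$ without passive factors are noetherian. Then, for every $s\geq i$, all basic modules of level $(j,i)$ are noetherian.
\end{prop}

\begin{prop}
\label{prop:up}
Fix $(j,i)$ and $s\geq i$. If all basic modules of level $(j,i)$ are noetherian, then so are the basic modules of level $(j,i+1)$ without passive factors.
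\end{prop}

\proofof{Theorem~\ref{thm:basic}}
At level $(0,1)$, a basic module without passive factors is a ring $C\ot A_{m_1}\ot\cdots\ot A_{m_k}$. By Weyl's principle, a submodule is determined by its intersection with the subring involving $k$ chosen variables of each sort. This intersection is an ideal of a noetherian ring, so the hypothesis of Proposition~\ref{prop:split} holds at $(0,1)$.

Suppose this hypothesis holds at $(j,1)$. Applying the two propositions alternately gives the theorem at all levels $(j,i)$, for all $s$. Since $O_{j,s+1}=O_{j+1,1}$, the hypothesis then holds at $(j+1,1)$.
\proofend

\subsection{Splitting a sort}
\label{ss:split}

We turn a passive factor into an active one by singling out the first variable that occurs in it. Ordering the variables in this way is borrowed from the Gr\"obner methods of Sam and Snowden~\cite{SS}.

\medskip
\proofof{Proposition~\ref{prop:split}}
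We use induction on the number of passive factors, for all $s$ at once. Let $M$ be a basic module with a passive factor $(A_m/A_{m+1})\ot O_{j,i}$. In a tensor of monomials in $M$, call the entry in this copy of $A_m/A_{m+1}$ the {\em marked monomial}. It always contains a variable of $X_m$.

Write $X_m=X'\sqcup\{z\}\sqcup X''$ with $X'$ and $X''$ infinite. Give $X\setminus\{z\}$ the $s+1$ sorts
\[ X_1,\ldots,X_{m-1},X',X'',X_{m+1},\ldots,X_s, \]
and denote the resulting objects by a tilde. Since $i\leq m$, the algebra $\tilde O_{j,i}$ is the part of $O_{j,i}$ free of $z$. Triples admissible for the new sorts are admissible for the old ones. Form $\tilde M$ from $M$ by replacing the marked factor by the active factor $\tilde A_{m+1}\ot\tilde O_{j,i}$, and each other factor by its part free of $z$. Any other copy of $A_m/A_{m+1}$ becomes $\tilde A_m/\tilde A_{m+2}$, which we filter by $\tilde A_{m+1}/\tilde A_{m+2}$. So $\tilde M$ is a finite extension of basic modules with fewer passive factors, and is noetherian.

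Let $M^*\subseteq M$ be spanned by the tensors of degree one in $z$ whose marked monomial has no variable of $X'$. Define $\pi:M^*\to\tilde M$ by deleting $z$ if it is in the marked monomial, and by zero otherwise. The new operators $\delta$ preserve $M^*$ and commute with $\pi$, and so do the multipliers of $M$ free of $z$. For $v\in\tilde A_{m+1}$ and $\varphi$ free of $z$, the operator $\delta(z,zv,\varphi)$ preserves $M^*$, and $\pi$ turns it into multiplication by $v\ot\varphi$ in the new active factor. Therefore, for a submodule $N$ of $M$, the space $\tilde N=\pi(N\cap M^*)$ is a submodule of $\tilde M$.

It remains to show that $N\subseteq N'$ and $\tilde N=\tilde N'$ imply $N=N'$. Let $f\in N'$ be multilinear, and let $x_1,\ldots,x_n$ be its variables in $X_m$. Suppose that no marked monomial of $f$ contains any of $x_1,\ldots,x_{p-1}$. After a permutation of $X_m$, these variables lie in $X'$, $x_p=z$, and the rest lie in $X''$. Then $f\in M^*$, so $\pi(f)=\pi(g)$ for some $g\in N\cap M^*$, which we may take of the same multidegree as $f$. No marked monomial of $f-g$ contains any of $x_1,\ldots,x_p$. Doing this for $p=1,\ldots,n$ reduces $f$ to zero modulo $N$.
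\proofend

\section{Configuration modules}
\label{sec:conf}

This section proves Proposition~\ref{prop:up}. We fix $j$, $i$ and $s$, and assume that all basic modules of level $(j,i)$ are noetherian.

\subsection{The new letters}

Put $L=B/K_{j,i+1}$, $\bar L=B/K_{j,i}$, $O=T(L)$ and $\bar O=T(\bar L)$. The space $L$ has a basis of {\bf letters} $u^p\mu$, where $\mu\neq1$ is a monomial in $X$ and either $p<j$, or $p=j$ and the least sort in $\mu$ is at most $i$. A letter is {\bf new} if $p=j$ and this least sort is $i$. The new letters span $U=K_{j,i}/K_{j,i+1}\cong A_i/A_{i+1}$, and the others form a basis of $\bar L$. Thus $U\ot\bar O$ is a passive factor of level $(j,i)$.

Let $Z=P(U\ot O)$ be the span of the words that begin with a new letter. Then $Y=\QQ\oplus Z$ is a subalgebra of $O$ preserved by every $\delta$. Put $\Lambda=Z/Z^2$, and let $\Lambda_r$ be the image of the span of the words in $Z$ with at least $r$ new letters. The next lemma is in essence the dual of Lazard elimination.

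\begin{lemma}
\label{lem:new}
\begin{enumerate}
\item $O$ is a free $Y$-module, $O/ZO=\bar O$, and $\Lambda$ embeds in $\fm/\fm^2$.
\item $Y$ is a polynomial algebra on elements of $Z$.
\item $\Lambda_{2^d}$ lies in the span of the classes of $P(\omega\eta)$ with $\omega\in U\ot O$ and $\eta\in Z^d$.
\item $\Lambda_r$ is preserved by every $\delta$, and $\Lambda_r/\Lambda_{r+1}$ is a quotient of $(U\ot\bar O)^{\ot r}$, compatibly with every $\delta$.
\end{enumerate}
\end{lemma}
\proof
Let $O'\cong\bar O$ be the subalgebra of $O$ spanned by the words without new letters. For words $\alpha\in O'$ and $\eta\in Y$, the product $\alpha\eta$ is their concatenation plus words in which the sum of the positions of the new letters is smaller. So multiplication $O'\ot Y\to O$ is an isomorphism of algebras, which proves the first statement.

Define $\kappa:T(U\ot O)\to Y$ by $\kappa(1)=1$ and $\kappa[\omega|\eta]=P(\omega\kappa(\eta))$. It is an algebra homomorphism by~(\ref{eq:sh}). Its restriction to $T(U\ot O')$ is again concatenation plus smaller terms. So this restriction is an isomorphism onto $Y$, taking length to the number of new letters. Now Lemma~\ref{lem:hall} gives the second and third statements.

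Finally, $\kappa$ maps $(U\ot O)^{\ot r}$ onto the span of the words in $Z$ with at least $r$ new letters, and it commutes with $\delta$ acting by the Leibniz rule. If one of the entries in $O$ lies in $ZO$, then the image has at least $r+1$ new letters. This proves the last statement.
\proofend

By~(\ref{eq:sh}) we have $[v|\alpha[v'|\alpha']]\equiv-[v'|[v|\alpha]\alpha']$ modulo $\fm^2$. Using this repeatedly, any word is congruent to a combination of its rearrangements that begin with any one chosen letter of it. We call this {\bf rooting} the word at that letter.

\subsection{Two descriptions of a configuration module}

Let $k\geq0$ and $R=O^{\ot k}$. For $1\leq a\leq k$ let $\ve_a:O\to R$ be the inclusion of the $a$th factor, and let $\ve_0:O\to\QQ\subseteq R$ be the constant term. Let $\fd_a$ be the kernel of the map $R\ot Y\to R$, $r\ot\psi\mapsto r\ve_a(\psi)$. For $V=A_m$ or $V=U$, define
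\[ G_a(V)=R\ot_{Y,\ve_a}(V\ot O),\qquad \Omega_a=\fd_a/\fd_a^2=R\ot_{Y,\ve_a}\Omega_{Y/\QQ}. \]
We say that these modules are {\bf placed at $a$}. The operators $\delta$ act on them, because each $\ve_a$ commutes with $\delta$.

\begin{defn}
A {\bf configuration module of type $(k,q)$} is a module
\[ M=C\ot\bigl(G_{a_1}(V_1)\ot_R\cdots\ot_RG_{a_n}(V_n)\ot_R\Omega_{c_1}\ot_R\cdots\ot_R\Omega_{c_q}\bigr), \]
where $n\geq0$ and $0\leq a_\nu,c_l\leq k$. Its multipliers are generated by $C$, $R$ and the factors of the form $G_a(A_m)$.
\end{defn}

\begin{theorem}
\label{thm:conf}
Every configuration module is noetherian.
\end{theorem}
The basic module $C\ot\bigotimes_{a=1}^k(A_{m_a}\ot O)$ is a quotient of $C\ot G_1(A_{m_1})\ot_R\cdots\ot_RG_k(A_{m_k})$, by the map that applies $\ve_a$ to the copy of $O$ in the $a$th factor. So the theorem implies Proposition~\ref{prop:up}.

To prove it we need a second description of $M$. Write $w\mapsto\sum w'\ot w''$ for deconcatenation, where $w''$ is the initial and $w'$ the final part of the word $w$. This is an algebra homomorphism $O\to O\ot O$ that maps $Y$ into $O\ot Y$. Define
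\[ \Theta_a:R\ot O\to R\ot O,\qquad r\ot w\mapsto\sum r\ve_a(w')\ot w''. \]
This map of $R$-algebras is unitriangular with respect to the length of $w$. So it is an automorphism of $R\ot O$ and of $R\ot Y$, and it carries $\fd_a$ onto $R\ot Z$. It therefore induces isomorphisms $G_a(V)\cong R\ot V\ot\bar O$ and $\Omega_a\cong R\ot\Lambda$. We obtain
\[ M\cong R\ot\Lambda^{\ot q}\ot E_0,\qquad E_0=C\ot\bigotimes_\nu(V_\nu\ot\bar O). \]
Here $E_0$ is a basic module of level $(j,i)$, hence noetherian. The multipliers of $M$ are generated by $R$ and those of $E_0$.

By~(\ref{eq:delta}) and induction on length, the deconcatenation of $\delta(x,b,\varphi)w$ is
\[ \sum\delta(x,b,\varphi)w'\ot w''+\sum\varphi'w'\ot\delta(x,b,\varphi'')w''. \]
The same formula holds on $V\ot O$, with $V$ kept next to $w''$. So in the second description, for $r\in R$ and $g\in\Lambda^{\ot q}\ot E_0$,
\begin{equation}
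\delta(x,b,\varphi)(r\ot g)=\delta(x,b,\varphi)r\ot g+\sum_{a=0}^k\sum r\ve_a(\varphi')\ot\delta^a(x,b,\varphi'')g,
\label{eq:twist}
\end{equation}
where $\delta^a$ denotes the action on only those factors that are placed at $a$.

For $\Phi=\sum r_\nu\ot\varphi_\nu\in R\ot O$, put $\delta(x,b,\Phi)=\sum r_\nu\,\delta(x,b,\varphi_\nu)$. This operator preserves every submodule. By~(\ref{eq:twist}), it acts on the factors placed at $a$ through $\Theta_a(\Phi)$. In particular, if $\Theta_a(\Phi)\in R\ot ZO$, then it acts as zero on the factors of $E_0$ placed at $a$.

\subsection{Degenerate configurations}

For $a\neq a'$ in $\{0,\ldots,k\}$, let $I_{aa'}$ be the ideal of $R$ generated by all $\ve_a(\psi)-\ve_{a'}(\psi)$ with $\psi\in Z$. For $d\geq2$ put
\[ \fa_d=\bigcap_{a<a'}I_{aa'}^d,\qquad H=R\ot\Lambda_2^{\ot q},\qquad H_d=\fa_d\ot\Lambda_d^{\ot q}\subseteq H, \]
with $\fa_d=R$ if $k=0$. Both $H$ and $H_d$ are submodules of $R\ot\Lambda^{\ot q}$. Since $R$ is free over $Y^{\ot k}$, the ideal $\fa_d$ is extended from the corresponding intersection in $Y^{\ot k}$.

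\begin{lemma}
\label{lem:deg}
Suppose that all configuration modules of type lexicographically smaller than $(k,q)$ are noetherian. Then $M/(H_d\ot E_0)$ is noetherian for every $d\geq2$.
\end{lemma}
\proof
Let $M_{l,r}\subseteq M$ be obtained by replacing the $l$th copy of $\Lambda$ by $\Lambda_r$. Then $H_d\ot E_0$ is the intersection of the submodules $M_{l,d}$ and $I_{aa'}^dM$, so we may treat these one at a time.

By Lemma~\ref{lem:new} and~(\ref{eq:twist}), $M_{l,r}/M_{l,r+1}$ is a quotient of the module of type $(k,q-1)$ in which $\Omega_{c_l}$ is replaced by $r$ copies of $G_{c_l}(U)$. So $M/M_{l,d}$ is noetherian.

Let $I=I_{aa'}$ with $a<a'$, and let $R'$ be $R$ with its $a'$th factor omitted. Then $R/I=R'\ot_{Y,\ve_a}O$, which is the factor $G_a(\QQ)$ formed over $R'$. Modulo $I$, the maps $\ve_a$ and $\ve_{a'}$ agree on $Y$. By the first description, $M/IM$ is thus a configuration module of type $(k-1,q)$: the factors placed at $a'$ are moved to $a$, and one factor $G_a(\QQ)$ is added. The map
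\[ R'\ot_{Y,\ve_a}\Omega_{Y/\QQ}\to I/I^2,\qquad {\rm d}\psi\mapsto\ve_{a'}(\psi)-\ve_a(\psi), \]
commutes with every $\delta$, and its image generates $I/I^2$. So $I^rM/I^{r+1}M$ is a quotient of a configuration module of type $(k-1,q+r)$. Hence $M/I^dM$ is noetherian.
\proofend

\subsection{Nonzero submodules}

Let $\Gamma$ be the group of permutations of $\{1,\ldots,q\}$ that preserve the function $l\mapsto c_l$. It permutes the copies of $\Lambda$ in $H$ and commutes with all our operators. Let it act on $E_0\ot\QQ\Gamma$ through the second factor.

A subspace of $E_0\ot\QQ\Gamma$ is {\bf split} if it is preserved by $\Gamma$, by the multipliers, and by each $\delta^a(x,b,\varphi)$ separately. Split subspaces are submodules, so they satisfy the ascending chain condition. They are also graded by the multidegree at each place, and preserved by renamings performed at a single place. We use the same term in quotients by split subspaces. If $E$ is such a quotient, formula~(\ref{eq:twist}) makes the space of coinvariants $H\ot_\Gamma E$ a module.

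\begin{prop}
\label{prop:key}
Let $E$ be the quotient of $E_0\ot\QQ\Gamma$ by a split subspace. Every nonzero submodule $N$ of $H\ot_\Gamma E$ contains $H_d\ot_\Gamma E'$ for some $d$ and some nonzero split subspace $E'$ of $E$.
\end{prop}

\proof
Take a nonzero multilinear $f\in N$. Write $f=\sum_Wf_W$, where $W$ is the set of variables that occur in the factor $H$. Fix $W$ maximal under inclusion with $f_W\neq0$. Let $E^\circ$ be the component of $E$ that is multilinear in the variables of $f$ outside $W$.

Choose distinct $y,z_1,\ldots,z_q\in X_i$ that do not occur in $f$. Put
\[ \bfy=u^jy,\qquad \bfz_l=u^jz_l,\qquad t=[\bfy|1]\in Z,\qquad t_a=\ve_a(t). \]
Then $t_0=0$, $\Theta_a(t)=t_a+t$ and $[\bfy|t^n]=t^{n+1}/(n+1)$.

Let $\cals$ be the span of the tensors $h\ot e$ where $e\in E^\circ$, and $h\in H$ has each $\bfz_l$ once and all its other letters equal to $\bfy$. A word in $\bfy$ alone of length at least two is zero in $\Lambda$. So in a nonzero such $h$, each copy of $\Lambda_2$ contains exactly one $\bfz_l$, and we root it there. Denote the class of $[\bfz_l|t^n]$ by $\sigma_l^n$. This class is nonzero, since it pairs nontrivially with the Lie element $({\rm ad}\,\bfy)^n\bfz_l$, which is orthogonal to $\fm^2$. Hence
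\begin{equation}
\cals=\bigoplus_{c'}\sigma_1\cdots\sigma_q\,\QQ[t_1,\ldots,t_k,\sigma_1,\ldots,\sigma_q]\ot E^\circ.
\label{eq:S}
\end{equation}
Here $c'$ runs over the distinct rearrangements of $c=(c_1,\ldots,c_q)$, and $c'_l$ is the place of $\bfz_l$. On the summand $c'$ we put $\zeta_l=t_{c'_l}+\sigma_l$.

\step{Step 1. We have $N\cap\cals\neq0$.}

Decompose $f_W$ according to the set of letters that occur in $H$. The monomials of these letters partition $W$. Take a nonzero component with the fewest letters. From each of its letters choose a variable of least sort, and call the chosen variables {\em leaders}.

Consider the nonzero components in which every letter has exactly one leader. Each has an exponent vector $(p_x)$, where $p_x$ is the exponent of $u$ in the letter of the leader $x$. Choose a vector $(p_x)$ that is minimal among these in the componentwise order and is at most the vector of the component first taken. Then $p_x\leq j$, and if $p_x=j$ the sort of $x$ is at most $i$. Let $f'\neq0$ be the sum of the components with this vector.

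Each copy of $\Lambda$ in a term of $f'$ contains a leader. So there are leaders $x_1,\ldots,x_q$ for which the following part $f''$ of $f'$ is nonzero: the $x_l$ lie in distinct copies of $\Lambda$, and $x_l$ is at the place $c_l$. Using $\Gamma$ and rooting, we write $f''$ as a sum of tensors in which the word in the $l$th copy of $\Lambda$ begins with the letter of $x_l$. Here we compute in $\fm/\fm^2\supseteq\Lambda$.

For $x\in W$ put
\[ b_x=\left\{\begin{array}{ll} u^{j-p_x}z_l, & x=x_l,\\ u^{j-p_x}y, & x\mbox{ any other leader},\\ 1, & x\mbox{ not a leader}.\end{array}\right. \]
These choices are admissible. Let $\rho(t)=\prod_{a=0}^k(t-t_a)\in R\ot O$. For exponents $n_x\geq0$ define
\[ D=\prod_{x\in W}\delta(x,b_x,\rho(t)t^{n_x}). \]
Since $\Theta_a(\rho)\in R\ot ZO$ for all $a$, the factor of $D$ indexed by $x$ kills the terms of $f$ that have $x$ in $E$. So $Df=Df_W$, by the maximality of $W$. A letter without a leader is sent into $\QQ[u]$, which is zero in $L$. A nonzero component in which every letter has a leader has exactly one in each, since it has at least as many letters as there are leaders. If its exponent vector is not $(p_x)$, then by minimality some exponent exceeds $p_x$, and that letter is sent into $u^{j+1}B$, which is zero in $L$. Thus $Df=Df'\in\cals$, and the part of $Df$ in the summand $c$ of~(\ref{eq:S}) is $Df''$.

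We show that $Df''\neq0$ for some $(n_x)$. Apply a $\QQ$-linear form on $E^\circ$ that does not kill all the coefficients of $f''$. Give $t_a$ and $\zeta_l$ real values with
\[ 0<t_1<\cdots<t_k<\zeta_1<\cdots<\zeta_q. \]
By~(\ref{eq:delta}) and~(\ref{eq:twist}), $Df''$ becomes $\int\prod_{x\in W}\rho(\xi_x)\xi_x^{n_x}\,{\rm d}\theta$ for a compactly supported signed measure $\theta$ on $\RR^W$, independent of $(n_x)$. A tensor of words contributes its coefficient times Lebesgue measure on the following region.
\begin{itemize}
\item Variables in the same letter have the same coordinate, and $\xi_{x_l}=\zeta_l$.
\item The letters in the $a$th factor of $R$ have decreasing coordinates in $(0,t_a)$.
\item The letters after the first in the $l$th copy of $\Lambda$ have decreasing coordinates in $(t_{c_l},\zeta_l)$.
\end{itemize}
Different ways of attaching the other variables to the leaders give distinct affine subspaces of the same dimension, and so mutually singular measures. Fix one way that occurs. A tensor then amounts to assigning each leader other than the $x_l$ to one of the $k+q$ intervals, together with an order within each interval. Number the intervals by increasing right endpoint. Among the tensors with nonzero coefficient, take one for which the sum of the assigned numbers is greatest. Consider the open part of its region where every coordinate is close to the right endpoint of its interval. A tensor whose region meets this part assigns to each leader a number at least as large. If its coefficient is nonzero, it therefore has the same assignment, and then the same orders. So $\theta\neq0$. Since $\prod_x\rho(\xi_x)$ is nonzero almost everywhere on each region, the Weierstrass theorem gives exponents with $Df''\neq0$.

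\step{Step 2. Let $\Pi=\prod_{0\leq a<a'\leq k}(t_a-t_{a'})$. The summand $c$ of~(\ref{eq:S}) contains an element
\begin{equation}
\Pi^n(\sigma_1\cdots\sigma_q)^n\ot e\in N,
\label{eq:star}
\end{equation}
where $0\neq e\in E^\circ$ and each variable of $e$ occurs at only one place.}

The space $N\cap\cals$ is preserved by multiplication by the $t_a$ and by the following operators.
\begin{itemize}
\item Multiplication by $\zeta_l$. This is $\delta(z_l,z_l,t)$.
\item The integration $\int_l:\sigma_l^m\mapsto\sigma_l^{m+1}/(m+1)$. This is $-\delta(z_l,y,[\bfz_l|1])$. Indeed, for $m\geq1$ we have $[\bfy|t^m]\equiv0$ and $[\bfy|[\bfz_l|1]t^m]\equiv-[\bfz_l|[\bfy|t^m]]$ in $\Lambda$.
\item For $r\geq1$, the derivation with $t_a\mapsto t_a^r$ and $\zeta_l\mapsto\zeta_l^r$. This is $\delta(y,y,rt^{r-1})$.
\end{itemize}
Fix $l$ and consider the operator $\zeta_l-t_a-(n+1)\int_l$. It is injective on the summands with $c'_l\neq a$, as one sees from the lowest power of $\sigma_l$. On those with $c'_l=a$ it sends $\sigma_l^m$ to $\frac{m-n}{m+1}\sigma_l^{m+1}$. Using such operators on a nonzero element of $N\cap\cals$, we can remove all values of $c'_l$ but one, and then all exponents of $\sigma_l$ but one, while keeping the element nonzero. Do this for each $l$, permute the $z_l$, and multiply by powers of the $\sigma_l$. We find that
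\[ \mathcal{G}=\{g\in\QQ[t_1,\ldots,t_k]\ot E^\circ\mid(\sigma_1\cdots\sigma_q)^ng\in N\mbox{ for some }n\geq1\} \]
is nonzero, the products being taken in the summand $c$.

The space $\mathcal{G}$ is a $\QQ[t_1,\ldots,t_k]$-module. Since $\sigma_l$ divides $\zeta_l^r-t_{c_l}^r$, it is preserved by $\sum_at_a^r\,\partial/\partial t_a$ for $r\geq1$. As $\det(t_a^r)_{1\leq a,r\leq k}=\pm\Pi$, it is preserved by each $\Pi\,\partial/\partial t_a$. So the set of $g$ with $\Pi^ng\in\mathcal{G}$ for some $n$ is closed under partial derivatives, and contains a nonzero constant $e\in E^\circ$. This gives~(\ref{eq:star}).

For a variable $x$ of $e$, the operator $\delta(x,x,\prod_{a'\neq a}(t-t_{a'}))$ projects onto the part where $x$ is at the place $a$, and multiplies by a divisor of $\Pi$. Applying such operators and increasing $n$ gives the last assertion.

\step{Step 3. We have $H_d\ot e\subseteq N$ for some $d$.}

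We work inside $(R\ot\Lambda^{\ot q})\ot_\Gamma E$. For $\omega=(\omega_1,\ldots,\omega_q)$ with $\omega_l\in U\ot O$, define
\[ \mu_\omega:R\ot Y^{\ot q}\to R\ot\Lambda^{\ot q},\qquad r\ot\eta_1\ot\cdots\ot\eta_q\mapsto r\ot P(\omega_1\eta_1)\ot\cdots\ot P(\omega_q\eta_q). \]
Let $\fb$ be the set of $g$ such that $\mu_\omega(g)\ot e\in N$ for all $\omega$. It is an ideal, since factors from $Y$ can be absorbed into $\omega$. Let $\Theta$ be the $R$-algebra automorphism of $R\ot Y^{\ot q}$ that is $\Theta_{c_l}$ on the $l$th copy of $Y$. Write $\psi^{(l)}$ for $\psi$ in that copy. We claim that, for every $\psi\in Z$,
\begin{equation}
\prod_{a<a'}\bigl(\ve_a(\psi)-\ve_{a'}(\psi)\bigr)^n\prod_l\bigl(\psi^{(l)}-\ve_{c_l}(\psi)\bigr)^n\in\Theta^{-1}(\fb).
\label{eq:pump}
\end{equation}

Given $\psi$ and $\omega$, rename $y$ and the $z_l$ in~(\ref{eq:star}) so that they occur in none of $\psi$, $\omega$, $e$. For $v\in A_i$ and $\alpha\in O$, the operator $\delta(z_l,v,\Theta_{c_l}^{-1}(1\ot\alpha))$ replaces $[\bfz_l|t^n]$ by $[u^jv|\alpha t^n]$. So we can replace each $[\bfz_l|t^n]$ by $P(\omega_lt^n)$. Next write $\psi=\sum[u^jv_\nu|\alpha_\nu]$ with $v_\nu\in A_i$. The derivation $\sum\delta(y,v_\nu,\alpha_\nu)$ sends $t_a$ to $\ve_a(\psi)$, and it sends $t$ in the $l$th copy of $\Lambda$ to $\Theta_{c_l}(\psi)-\ve_{c_l}(\psi)$. Apply it as many times as the degree in $y$. The result is a positive multiple of $\mu_\omega(\Theta(g))\ot e$, where $g$ is the left side of~(\ref{eq:pump}). This proves the claim.

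By Lemma~\ref{lem:new}, $Y={\rm Sym}(V)$ for a subspace $V\subseteq Z$. Apply Lemma~\ref{lem:ar} to~(\ref{eq:pump}) in the ring $Y^{\ot(k+q)}={\rm Sym}(V\ot\QQ^{k+q})$. Since $\Theta_a(\fd_a)=R\ot Z$, we get $\fb\supseteq\fa_{d'}\ot(Z^{d'})^{\ot q}$ for some $d'\geq2$. By the third statement of Lemma~\ref{lem:new}, we can take $d=2^{d'}$.

\step{Step 4. Construction of $E'$.}

Let $E_d=\{e'\in E\mid H_d\ot e'\subseteq N\}$. It is preserved by $\Gamma$ and by the multipliers. Since $H_d$ is a submodule of $H$, formula~(\ref{eq:twist}) has two consequences. First, $E_d$ is preserved by the polarization operators $\sum_a\delta^a(x,x',1)$, and hence by renamings performed at all places at once. Second, if $e'\in E_d$ and $x$ occurs in $e'$ at no place other than $a$, then $\delta^a(x,b,\varphi)e'\in E_d$. To see this, apply $\delta(x,b,\Theta_a^{-1}(1\ot\varphi))$ to $h\ot e'$ for $h\in H_d$.

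Choose injective renamings $\iota_0,\ldots,\iota_k$ with disjoint images. Let $\iota:E\to E$ perform $\iota_a$ at the place $a$, for every $a$, and put $E'=\iota^{-1}(E_d)$. In an element $\iota(e')$, the variable $\iota_ax$ can occur only at $a$, and
\[ \iota\,\delta^a(x,b,\varphi)=\delta^a(\iota_ax,\iota_ab,\iota_a\varphi)\,\iota. \]
So $E'$ is preserved by every $\delta^a$. It is also preserved by $\Gamma$ and the multipliers, so it is split. There is a single renaming that is a left inverse of all the $\iota_a$, and therefore $E'\subseteq E_d$. Finally, each variable of $e$ occurs at only one place, so $\iota(e)$ is obtained from $e$ by a single renaming. Thus $e\in E'$ and $E'\neq0$.
\proofend

\proofof{Theorem~\ref{thm:conf}}
We use lexicographic induction on $(k,q)$. By Lemma~\ref{lem:deg}, $M/(H\ot E_0)$ is noetherian. Suppose that $H\ot E_0=H\ot_\Gamma(E_0\ot\QQ\Gamma)$ is not. Among the split subspaces of $E_0\ot\QQ\Gamma$ whose quotient $E$ makes $H\ot_\Gamma E$ non-noetherian, choose a maximal one.

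Let $N$ be any nonzero submodule of $H\ot_\Gamma E$, and take $d$ and $E'$ from Proposition~\ref{prop:key}. Taking $\Gamma$-coinvariants is exact, so
\[ (H\ot_\Gamma E)/(H_d\ot_\Gamma E')\hookrightarrow\bigl((H/H_d)\ot_\Gamma E\bigr)\oplus\bigl(H\ot_\Gamma(E/E')\bigr). \]
The first summand is a quotient of $(H/H_d)\ot E_0$, which is noetherian by Lemma~\ref{lem:deg}. The second is noetherian by maximality. So the quotient of $H\ot_\Gamma E$ by every nonzero submodule is noetherian. Then $H\ot_\Gamma E$ is itself noetherian, a contradiction.
\proofend

This completes the proofs of Proposition~\ref{prop:up} and Theorem~\ref{thm:basic}.

\section{The finite basis theorem}
\label{sec:main}

\subsection{The theorem and its consequences}
\label{ss:basis}

\begin{theorem}
\label{thm:main}
Let $C$ be a noetherian $\QQ$-algebra and let $\lambda\in C$. The T-ideals of the free Baxter $C$-algebra of weight $\lambda$ on a countable set satisfy the ascending chain condition. Equivalently, the identities of any Baxter $C$-algebra of weight $\lambda$ follow from finitely many of them.
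\end{theorem}

\begin{coro}
\label{co:dec}
Let $C$ be a computable field of characteristic zero. For every Baxter $C$-algebra there is an algorithm that decides whether a given element of $F$ is one of its identities.
\end{coro}
\proof
Let $I$ be the T-ideal of identities. If $I=0$, use the basis of tensors of monomials. Otherwise $I$ contains a nonzero $g\in C[u]$ by Lemma~\ref{lem:u}. By the theorem, $I$ is generated by finitely many multilinear elements, so its elements can be enumerated.

By polarization it is enough to test an element $f$ that is multilinear, say in the set $W$. Suppose $f\notin I$. Divide $F$ by $I$ and by all multihomogeneous components that involve a variable outside $W$ or have degree at least two in some variable. The quotient is a Baxter algebra that satisfies $I$ but not $f$. By~(\ref{eq:parts}), it is spanned by elements $b_0P(b_1\cdots P(b_r)\cdots)$ with $r\leq|W|$, in which the $b_\nu$ are monomials of degree less than $\deg g$ in $u$. So it is finite dimensional. We can therefore detect $f\notin I$ by enumerating finite dimensional Baxter algebras, and testing $f$ and the generators of $I$ on their bases.
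\proofend

The algorithm uses a finite basis of $I$, and our proof gives no procedure for finding one.

\medskip
\proofof{Theorem~\ref{thm:main}}
By Lemma~\ref{lem:wt} it is enough to consider graded stable ideals in weight zero. These are the submodules of $F$ for the multiplications, $P$, the $\partial_{x,w}$ and the projections onto graded components. Let $J_n$ be the smallest ideal that contains $u^n$ and is preserved by $P$. It is graded, and it is stable because $\partial_{x,w}u=0$.

We first show that $F/J_n$ is noetherian. Take $s=1$, so that all triples are admissible. Let $\pi:C\ot B\ot T(B)\to F$ be the Baxter homomorphism induced by $B\to F$. It carries $\delta(x,b,\varphi)$ to $\partial_{x,w}$ with $w=\pi(b\ot\varphi)$. For a stable ideal $I\supseteq J_n$, put
\[ I^*=\bigoplus_{r\geq0}\{g\in C\ot B\ot B^{\ot r}\mid\pi(g)\in I+F_{r-1}\}. \]
This is an ideal preserved by every $\delta$. If $I\subseteq I'$ and $I^*=I'^*$, then $I\cap F_r=I'\cap F_r$ by induction on $r$, so $I=I'$. The ideal $I^*$ contains $u^nB\ot T(B)$. By~(\ref{eq:parts}), it also contains every word of $T(B)$ with an entry in $u^nB+\QQ[u]=K_{n,1}$. So $I^*$ corresponds to a submodule of
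\[ C\ot(B/u^nB)\ot O_{n,1}. \]
The powers of $u$ filter this module with $n$ quotients, each isomorphic to the basic module $C\ot A_1\ot O_{n,1}$. By Theorem~\ref{thm:basic}, $F/J_n$ is noetherian.

By noetherian induction on $C$, we may assume that $F/cF=F_{C/cC}$ is noetherian for every $c\neq0$ in $C$. By Lemma~\ref{lem:u}, a nonzero graded stable ideal contains $cJ_n$ for some $c\neq0$ and some $n$. Now $cF/cJ_n$ is a quotient of $F/J_n$, so $F/cJ_n$ is noetherian. Thus the quotient of $F$ by any nonzero submodule is noetherian, and so is $F$.
\proofend

\subsection{The role of the hypotheses}

The second example below uses two commutators separated by a long product. This is a familiar pattern in non-finitely based systems; see~\cite{Dr} for the history of such systems.

\begin{prop}
\label{prop:ex}
Let $\bfk$ be a field. In each of the following classes of $\bfk$-algebras with an operator satisfying~(\ref{eq:bax}), there is an infinite family of identities none of which follows from the others.
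\begin{enumerate}
\item Commutative algebras not necessarily having a unit, in any weight.
\item Associative algebras with unit, not necessarily commutative, in any weight.
\item Commutative algebras with unit in weight zero, if $\bfk$ has characteristic $p>0$.
\end{enumerate}
\end{prop}

\proof
In each case we give identities $f_m$, $m\geq1$, and for each $n\geq1$ an algebra that satisfies $f_m$ exactly when $m\neq n$.

1. Let $f_m=xP^m(yz)$. Take the commutative algebra with basis $e_1,e_2,e_3,w,v_0,v_1,\ldots$ whose only nonzero products are $e_1e_2=v_0$ and $e_3v_n=w$. All triple products vanish. Put $P(e_2)=-\lambda e_2$ and $P(v_\nu)=v_{\nu+1}$, and let $P$ kill $e_1,e_3,w$. Both sides of~(\ref{eq:bax}) vanish on all pairs of basis elements. The values of $f_m$ are the multiples of $e_3v_m$.

2. Let $N$ have basis $v_\nu$, $\nu\in\ZZ$. Take the algebra with basis
\[ 1,\ a_1,\ a_2,\ b,\qquad v_\nu,\ a_hv_\nu,\ v_\nu b,\ a_hv_\nu b\quad(h=1,2;\ \nu\in\ZZ). \]
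Monomials are multiplied by concatenation, and those not listed are zero. Put $h(\nu)=2$ for $1\leq\nu\leq n+2$, and $h(\nu)=1$ otherwise. Define $T_h$ on $N$ by $T_hv_\nu=v_{\nu+1}$ if $h=h(\nu)$, and $T_hv_\nu=0$ otherwise. Let $P$ kill $1$, $a_h$ and $a_hN$, let it act as $-\lambda$ on $b$, $N$ and $Nb$, and put $P(a_hvb)=T_hv$ for $v\in N$.

Let $w$ be a basis element involving some $v_\nu$. For pairs containing $1$, for $(a_h,w)$ and for $(w,b)$, identity~(\ref{eq:bax}) reduces respectively to
\[ P^2=-\lambda P,\qquad P\bigl(a_h(P(w)+\lambda w)\bigr)=0,\qquad P(P(w)b)=-\lambda P(w)b. \]
All three hold. For the other pairs both sides vanish.

Put $\tau_r(w)=P(x_rwy)-P(x_rw)y$, and
\[ f_m=(\tau_1\tau_2-\tau_2\tau_1)\,\tau_3^m\,(\tau_4\tau_5-\tau_5\tau_4)\,P(x_6x_7-x_7x_6). \]
The values of $P(x_6x_7-x_7x_6)$ lie in $N\oplus Nb$ and include every $v_\nu$. On $N\oplus Nb$, the operator $\tau_r$ vanishes for all pairs $(x_r,y)$ of basis elements except $(a_h,b)$, for which it is $T_h\oplus(-T_h)$. The operator $T_1T_2-T_2T_1$ sends $v_\nu$ to $\pm v_{\nu+2}$ if $\nu=0$ or $\nu=n+2$, and to zero otherwise. Also $T_2^nv_2=v_{n+2}$. So $f_m$ fails exactly when $m=n$.

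3. Let $f_m=x^pP^{p^m}(1)-P^{p^m}(x^p)$ and $A=\bfk[\epsilon]/(\epsilon^{p+1})$. In weight zero $P(w)^p$ is a multiple of $p!$, so every $p$th power in $\sha_\bfk(A)$ lies in $\bfk+\bfk\epsilon^p$. The values of $f_m$ there are therefore scalar multiples of
\[ f_m(\epsilon)=\epsilon^p\ot1^{\ot p^m}-1^{\ot p^m}\ot\epsilon^p. \]
Let $J$ be spanned by the tensors of the following two kinds: those with a factor in $\epsilon A$ after the first, and the $a\ot1^{\ot r}$ where $a\in\epsilon A$ and $r$ has a nonzero digit in base $p$ other than the digit of $p^n$. Then $P(J)\subseteq J$. Also $J$ is an ideal, because $\binom{r+r'}{r}$ vanishes in $\bfk$ unless $r$ and $r'$ add without carrying. Since $f_m(\epsilon)\in J$ exactly when $m\neq n$, we take the algebra $\sha_\bfk(A)/J$.
\proofend

\begin{coro}
Let $C$ be a ring. Every Baxter $C$-algebra of weight zero has a finite basis of identities if and only if $C$ is a noetherian $\QQ$-algebra.
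\end{coro}
\proof
One direction is Theorem~\ref{thm:main}. A strictly increasing chain of ideals of $C$ generates a strictly increasing chain of T-ideals. If $C$ is not a $\QQ$-algebra, then it has a residue field of positive characteristic, and the third part of Proposition~\ref{prop:ex} applies.
\proofend

\end{document}
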